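\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\tE}{\widetilde{\mathcal E}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\s}{\underline s}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title{The sharp parameter range for explosion points of Zorich maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsantaris proved that $\infty$ is an explosion point for the endpoints of the hairs of a Zorich map $\lambda\cZ$ of $\R^3$, provided that $\lambda$ lies below a bound depending on the bi-Lipschitz constant of the construction. We prove this for all $0<\lambda\le 1/e$, for every Zorich map in every dimension, and also for the smaller set of escaping endpoints.

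The number $1/e$ is optimal. In dimension at least three, suppose that the map preserves the vertical axis and is either symmetric or generic among smooth maps. Then for every $\lambda>1/e$ the escaping endpoints form a connected set, even without $\infty$. This never happens for the maps $\lambda e^z$, $\lambda>0$.
\end{abstract}
\maketitle

\section{Introduction}

For $0<\lambda<1/e$ the Julia set of $\lambda e^z$ is a union of disjoint curves, called \emph{hairs}, each joining a finite endpoint to $\infty$ \cite{DK}. By work of Mayer \cite{Ma} and of Aarts and Oversteegen \cite{AO}, $\infty$ is an \emph{explosion point} for the set $S$ of these endpoints. This means that $S\cup\{\infty\}$ is connected while $S$ is \emph{totally separated}: any two of its points are separated by a relatively clopen subset. Alhabib and Rempe-Gillen \cite[Theorem 1.3]{AR} proved the same for the escaping endpoints of a large class of exponential maps, which contains $\lambda e^z$ for every $\lambda>0$. They conjectured that it holds for all exponential maps \cite[Conjecture 1.6]{AR}.

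The quasiregular counterparts of the exponential are the Zorich maps, which we now recall. Let $d\ge2$, write points of $\R^d$ as $(y,t)\in\R^{d-1}\times\R$, and put $e_d=(0,1)$, $p(y,t)=y$ and $p_d(y,t)=t$. Let $h$ be a sense-preserving $L$ bi-Lipschitz map of $Q=[-1,1]^{d-1}$ onto the closed upper unit hemisphere. Extend $h$ to $\R^{d-1}$ so that reflection in a hyperplane $\{y_i=2j+1\}$, $j\in\Z$, corresponds to reflection in $\{t=0\}$. Then set
\[
\cZ_\lambda(y,t)=\lambda e^t h(y),\qquad \lambda>0 .
\]
For $d=3$ and small $\lambda$, Bergweiler \cite{Be} and Bergweiler and Nicks \cite{BN} showed that the Julia set of $\cZ_\lambda$ is again a union of disjoint hairs. Mayer's phenomenon was then established in this setting.

\begin{theorem}[Tsantaris \cite{T1}]\label{old}
If $d=3$ and $0<\lambda<e^{-L}/L$, then $\infty$ is an explosion point for the set of endpoints of the hairs in the Julia set of $\cZ_\lambda$.
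\end{theorem}

This bound is less than $1/e$ and tends to $0$ as $L\to\infty$. For larger $\lambda$ the map need not expand on its Julia set, and hairs may run into the branch set. We therefore define endpoints through the escaping set $I(\cZ_\lambda)=\{x:\cZ_\lambda^n(x)\to\infty\}$.

\begin{definition}[Endpoints]
An \emph{escaping arc} is a compact arc on which all iterates are injective and tend to $\infty$ uniformly. A point $x$ is an \emph{endpoint} if it is not an interior point of an escaping arc, but $x=\gamma(0)$ for an injective curve $\gamma:[0,1]\to\R^d$ such that $\gamma([u,1])$ is an escaping arc for all $0<u<1$. We write $\cE(\cZ_\lambda)$ for the set of endpoints and $\tE(\cZ_\lambda)=\cE(\cZ_\lambda)\cap I(\cZ_\lambda)$ for the set of \emph{escaping endpoints}.
\end{definition}

This follows \cite[Definition 1.1]{AR}, with arcs of the kind used in \cite{RRRS}. Injectivity is required so that a branch point at which several hairs end counts as an endpoint. For $\lambda\le1/e$ every arc in $I(\cZ_\lambda)$ is an escaping arc (see Section \ref{sec:main}). In the range of Theorem \ref{old}, each hair is the set of points of the Julia set with a given itinerary, and all its points except possibly the endpoint escape \cite[Section 3]{Be}. So in that range $\cE(\cZ_\lambda)$ is the set considered in Theorem \ref{old}.

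Our first result removes the dependence on $L$ and on the dimension.

\begin{theorem}\label{main}
Let $d\ge2$ and $0<\lambda\le1/e$. Then $\infty$ is an explosion point both for $\cE(\cZ_\lambda)$ and for $\tE(\cZ_\lambda)$. If $h(0)\ne e_d$, then this remains true for all $\lambda>1/e$ sufficiently close to $1/e$.
\end{theorem}

One half of the statement needs no restriction at all. For exponential maps it is \cite[Theorem 1.4]{AR}.

\begin{theorem}\label{infty}
For all $d\ge2$ and $\lambda>0$, the sets $\tE(\cZ_\lambda)\cup\{\infty\}$ and $\cE(\cZ_\lambda)\cup\{\infty\}$ are connected.
\end{theorem}

In view of the planar results one might expect the other half to persist too. It does not. By the last sentence of Theorem \ref{main}, the transition can take place at $1/e$ only if $h(0)=e_d$, that is, only if the vertical axis is invariant. We treat two classes of such maps.

\begin{definition}
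Suppose that $h(0)=e_d$.
\begin{enumerate}
\item[(i)] $h$ is \emph{aligned} if the following holds for each vertex $v$ of $Q$. The plane $\Pi_v$ spanned by $h(v)$ and $e_d$ contains a non-zero point of $\Z^{d-1}\times\{0\}$, and $h(y)\in\Pi_v$ for all sufficiently small $y$ with $(y,0)\in\Pi_v$.
\item[(ii)] $h$ is \emph{twisted} if it is $C^\infty$ near $0$ and, for each $\theta\in\R^{d-1}\setminus\{0\}$, the directional derivatives $\partial_\theta^j(p\circ h)(0)$, $j\ge1$, span $\R^{d-1}$.
\end{enumerate}
\end{definition}

If $h$ maps each diagonal of $Q$ into the vertical plane containing it, then $h$ is aligned. This is the symmetry assumed in \cite{T2}. It holds for the standard choice
\[
h(y)=\Big(\frac{y}{|y|}\sin\frac{\pi\|y\|}{2},\ \cos\frac{\pi\|y\|}{2}\Big),
\]
where $\|\cdot\|$ denotes the maximum norm.

Among smooth germs, those that are not twisted have infinite codimension. Indeed, for fixed $\theta$ the first $J\geq d-1$ derivatives form an arbitrary $(d-1)\times J$ matrix. The matrices of rank less than $d-1$ have codimension $J-d+2$, and the direction of $\theta$ has $d-2$ parameters. So $h$ is twisted unless the $J$-jet of $p\circ h$ at $0$ lies in a closed semialgebraic set of codimension at least $J-2d+4$.

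\begin{theorem}\label{conn}
Let $d\ge3$, let $h$ be aligned or twisted, and let $\lambda>1/e$. Then $\tE(\cZ_\lambda)$, $\cE(\cZ_\lambda)$ and $I(\cZ_\lambda)$ are connected subsets of $\R^d$.
\end{theorem}

\begin{corollary}
Let $d\ge3$ and let $h$ be aligned or twisted. Then $\infty$ is an explosion point for $\cE(\cZ_\lambda)$ if and only if $\lambda\le1/e$. The same holds for $\tE(\cZ_\lambda)$.
\end{corollary}

In particular, the analogue for Zorich maps of the conjecture of Alhabib and Rempe-Gillen is false in every dimension $d\geq3$. Two earlier results are related to Theorem \ref{conn}. Tsantaris \cite{T2} proved that the escaping set is connected for certain rescaled symmetric Zorich maps with large parameters. In the plane, \cite[Theorem 1.5]{AR} shows that the escaping endpoints would be connected if some path component of the escaping set were dense in the Julia set.

\begin{remark}
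We do not know whether Theorem \ref{conn} holds for every bi-Lipschitz $h$ with $h(0)=e_d$. Alignment or twisting is used only in Lemma \ref{rays}. We also do not determine the full range of explosion when $h(0)\neq e_d$.
\end{remark}

The paper is organized as follows. Section \ref{sec:prelim} explains the strategy and collects basic facts. Theorems \ref{infty}, \ref{main} and \ref{conn} are proved in Sections \ref{sec:infty}, \ref{sec:main} and \ref{sec:conn} respectively. Section \ref{sec:rays} supplies the one lemma that depends on the finer properties of $h$.

\section{Main idea and preliminaries}\label{sec:prelim}

We do not model the whole Julia set. Instead, following an idea of \cite{AR}, we use a closed family of hairs whose points all escape quickly. Such a family exists for every $\lambda$. The key fact is that a clopen set of endpoints has to follow these hairs upwards, and this gives Theorem \ref{infty}.

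For $\lambda\le1/e$, endpoints are separated by their itineraries. For $\lambda>1/e$ the hairs reach down to the hyperplane $\{t=0\}$, which contains the branch values. An endpoint that is a branch value pulls back to a common endpoint of hairs in neighbouring beams, and so ties these beams together. When $d\ge3$, the beams at a comparable distance from the axis form a connected family, and this rules out every separation.

From now on $f=\cZ_\lambda$, $I=I(f)$, $\cE=\cE(f)$, $\tE=\tE(f)$ and $E(t)=\lambda e^t$. We call $p_d(x)$ the \emph{height} of $x$. We write $H_{>c}=\{x:p_d(x)>c\}$, and define $H_{\ge c}$ and $H_{\le c}$ likewise. The map $f$ is quasiregular, hence open \cite{Ri}. It is periodic under $4\Z^{d-1}\times\{0\}$ and satisfies
\begin{equation}\label{mod}
|f(x)|=E(p_d(x)).
\end{equation}
So a point escapes exactly when the heights of its iterates tend to $+\infty$.

The \emph{tile} $s+Q$, $s\in2\Z^{d-1}$, is \emph{even} if the sum of the coordinates of $s$ is divisible by $4$, and \emph{odd} otherwise. Let $\Sigma$ be the group of centres of even tiles. The \emph{beam} $T_s=(s+Q)\times\R$ is mapped homeomorphically onto $H_{\ge0}\setminus\{0\}$ if the tile is even, and onto $H_{\le0}\setminus\{0\}$ if it is odd. Its boundary is mapped into $\{t=0\}$. Let $\Lambda_s$ be the inverse of $f|_{T_s}$. We have
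\begin{equation}\label{polar}
\frac{|x-x'|^2}{|x||x'|}=\frac{(|x|-|x'|)^2}{|x||x'|}+\Big|\frac{x}{|x|}-\frac{x'}{|x'|}\Big|^2
\ \ge\ \Big(\log\frac{|x|}{|x'|}\Big)^2+\Big|\frac{x}{|x|}-\frac{x'}{|x'|}\Big|^2,
\end{equation}
and therefore
\begin{equation}\label{lip}
|\Lambda_s(x)-\Lambda_s(x')|\le L\,\frac{|x-x'|}{\sqrt{|x||x'|}} .
\end{equation}
In particular $\Lambda_s$ is $\frac12$-Lipschitz on $H_{\ge2L}$ for $s\in\Sigma$.

Fix $c_0\in(0,1/d]$. It is arbitrary, except that in Section \ref{sec:aligned} it must be smaller than a constant depending only on $h$. Then fix $R\ge 8d/c_0+2L$ such that $E(t)\ge4t$ for $t\ge R-1$. Since $E'=E$,
\begin{equation}\label{growth}
E^n(\tau)-E^n(\tau')\to\infty\quad\text{and}\quad \frac{E^n(\tau')}{E^n(\tau)}\to0\qquad\text{for }R-1\le\tau'<\tau .
\end{equation}
For a word $w=s_0\dots s_{n-1}\in\Sigma^n$ put $\Lambda_w=\Lambda_{s_0}\circ\dots\circ\Lambda_{s_{n-1}}$. If $r\ge R$, then \eqref{mod} gives $f^{-1}(H_{\ge E(r)/3})\subset H_{\ge r/3}$. Hence, for $r\geq R$,
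\begin{equation}\label{words}
\text{each $\Lambda_w$, $w\in\Sigma^n$, is defined and continuous on $H_{\ge E^n(r)/3}$,}
\end{equation}
and these maps give all $f^n$-preimages of points of this half-space.

\begin{lemma}\label{lift}
\begin{enumerate}
\item[(a)] If $z\notin\{0,f(0),\dots,f^{n-1}(0)\}$, then there is an open ball $D$ centred at $z$ such that all components of $f^{-n}(D)$ are bounded.
\item[(b)] Every path in $\R^d\setminus\{0\}$ starting at $f(x)$ has a lift starting at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be a connected set with $\inf_A|f|>0$, and put $\delta=\diam f(A)/\inf_A|f|$. We claim that
\begin{equation}\label{diam}
\diam A\le 2Ld\,\delta\qquad\text{if }\delta<1/L.
\end{equation}
By \eqref{polar}, both $p_d$ and $h\circ p$ oscillate by at most $\delta$ on $A$. Let $\phi:\R\to[-1,1]$ be the folding map, which is the identity on $[-1,1]$ and is invariant under reflection in odd integers. Apply it coordinatewise. Then $h(\phi(y))$ is $h(y)$ folded into the upper hemisphere, so each $\phi(y_i)$ oscillates by at most $L\delta<1$ on $A$. The values of $y_i$ on $A$ form an interval, whose length is therefore at most $2L\delta$. This proves \eqref{diam}.

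For (a) we show by induction on $n$ that the diameters of the components of $f^{-n}(B(z,\varepsilon))$ tend to $0$ uniformly as $\varepsilon\to0$. The case $n=0$ is trivial. If $z\ne f^n(0)$, then for small $\varepsilon$ these components avoid a fixed neighbourhood of $0$, and \eqref{diam} gives the statement for $n+1$.

For (b), a polygonal path splits into finitely many pieces, each lying in $H_{\ge0}$ or in $H_{\le0}$. Since a boundary point of a beam belongs to beams of both parities, the pieces can be lifted one after another by the maps $\Lambda_s$. A general path on a compact interval is a uniform limit of polygonal ones with the same initial point. Their lifts are equicontinuous by \eqref{diam}, and a subsequence converges to the required lift. Paths on half-open intervals are lifted by concatenation.
\end{proof}

\begin{lemma}\label{shadow}
Let $s_n\in\Sigma$ and $q_n\in T_{s_n}\cap H_{\ge R}$ satisfy $|\Lambda_{s_n}(q_{n+1})-q_n|\le2d$ for all $n\ge0$. Then $\Lambda_{s_n}$ maps $\overline B(q_{n+1},4d)$ into $\overline B(q_n,4d)$. There is a unique $x$ with $f^n(x)\in T_{s_n}\cap\overline B(q_n,4d)$ for all $n$, and
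\[
|x-\Lambda_{s_0\dots s_{n-1}}(q_n)|\le 2^{-n}\,4d .
\]
\end{lemma}

\begin{proof}
The balls lie in $H_{\ge2L}$, where the inverse branches are $\frac12$-Lipschitz. This gives the inclusion. The point $x$ is the intersection of the nested compact sets $\Lambda_{s_0\dots s_{n-1}}(\overline B(q_n,4d))$.
\end{proof}

Let $X$ be the set of points whose whole orbit lies in $H_{>0}$. For $x\in X$, each $f^n(x)$ lies in the interior of an even beam $T_{s_n}$. The \emph{itinerary} $\s=(s_n)_{n\ge0}\in\Sigma^{\N}$ depends continuously on $x\in X$, where $\Sigma^\N$ carries the product topology. Let $I_{\s}$ be the set of escaping points of $X$ with itinerary $\s$.

For $x,x'\in X$ with the same itinerary, put $\Delta_n=p_d(f^n(x))-p_d(f^n(x'))$, and write $x'\prec x$ if $\Delta_n\to+\infty$. The next lemma is a version of the head-start condition of \cite{RRRS}; see also \cite[Section 3]{Be}.

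\begin{lemma}\label{order}
There is $K>0$ such that the following hold for all $x,x'\in X$ with the same itinerary.
\begin{enumerate}
\item[(a)] If $\Delta_n>K$ for some $n$, then $x'\prec x$.
\item[(b)] If $x\ne x'$ and one of the two points escapes, then $x'\prec x$ or $x\prec x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points $f^{n+1}(x)$ and $f^{n+1}(x')$ lie in one beam and have positive heights. Hence
\[
e^{\Delta_n}|f^{n+1}(x')|=|f^{n+1}(x)|\le|f^{n+1}(x')|+2d+\max\{\Delta_{n+1},0\}.
\]
Also $|f^{n+1}(x')|>\lambda$. Choose $K$ with $\lambda(e^u-1)-2d\ge2u$ for $u\ge K$. Then $\Delta_n>K$ implies $\Delta_{n+1}\ge2\Delta_n$, which proves (a).

If neither relation in (b) holds, then by (a) the two orbits stay within distance $K+2d$ of each other. Both eventually lie in $H_{\ge2L}$, so by contraction they eventually coincide. Since $f$ is injective on each beam, $x=x'$.
\end{proof}

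By (a), $\prec$ is an open relation on the points of $X$ with a given itinerary. By (b), it orders $I_{\s}$ linearly. Consequently \emph{connected subsets of $I_{\s}$ are order intervals, and injective curves in $I_{\s}$ are strictly monotone}.

\begin{lemma}\label{hair}
Every $x\in I$ is the initial point of an injective curve $\gamma:[0,\infty)\to I$ which tends to $\infty$ and whose compact subarcs are escaping arcs.
\end{lemma}

\begin{proof}
Suppose first that the orbit of $x$ lies in $H_{\ge R}$. For $u\ge0$ put $q_n(u)=f^n(x)+u_ne_d$, where $u_0=u$ and $u_{n+1}\ge0$ is determined by
\[
|q_{n+1}(u)|=E(p_d(q_n(u))).
\]
Each $u_n$ is a continuous increasing function of $u$ that vanishes at $0$. Since $E'\ge2$ on $[R,\infty)$, we have $u_n'-u_n\ge2^n(u'-u)$ for $u'>u$.

Let $\s$ be the itinerary of $x$. The points $\Lambda_{s_n}(q_{n+1}(u))$ and $q_n(u)$ lie in the same beam and have the same height. So Lemma \ref{shadow} gives a point $\gamma(u)$, depending continuously on $u$, with $\gamma(0)=x$ and $|f^n(\gamma(u))-q_n(u)|\le4d$ for all $n$. This estimate shows that all iterates are injective on $\gamma$, that they tend to $\infty$ uniformly there, and that $\gamma(u)\to\infty$.

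It remains to pass from $f(x)$ to $x$. Given a curve $\gamma$ for $f(x)$, use Lemma \ref{lift}(b) to lift it from $x$, stopping if $\gamma$ reaches $0$. The height of the lift is $\log(|\gamma|/\lambda)$, which tends to $+\infty$ or to $-\infty$. After reparametrization the lift has all the required properties.
\end{proof}

\section{Proving Theorem \ref{infty}}\label{sec:infty}

\subsection{A closed family of hairs}
We parametrize hairs by their rate of escape, as in \cite{SZ,Be}. Put
\[
M=\{(\tau,\s)\in[R,\infty)\times\Sigma^\N:\ \|s_n\|\le c_0E^n(\tau)\text{ for all }n\ge0\}.
\]
This set is closed, and it contains $(\tau',\s)$ whenever it contains $(\tau,\s)$ and $\tau'>\tau$.

For $(\tau,\s)\in M$, the points $q_n=(s_n,E^n(\tau))$ satisfy $E^n(\tau)\le|q_n|\le\sqrt2E^n(\tau)$. So Lemma \ref{shadow} applies and gives a point $\Phi(\tau,\s)\in I_{\s}$ with
\begin{equation}\label{Phi}
|f^n(\Phi(\tau,\s))-(s_n,E^n(\tau))|\le4d\qquad(n\ge0).
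\end{equation}
The map $\Phi$ is a uniform limit of continuous maps, hence continuous. By uniqueness, $f(\Phi(\tau,\s))=\Phi(E(\tau),\sigma\s)$, where $\sigma$ is the shift. Hence
\begin{equation}\label{func}
\Phi(\tau,w\s)=\Lambda_w\big(\Phi(E^n(\tau),\s)\big)\qquad\text{if }w\in\Sigma^n\text{ and }(\tau,w\s)\in M .
\end{equation}

We call $(\tau,\s)\in M$ a \emph{tip} if for every $\tau'<\tau$ we have $\|s_n\|>E^n(\tau')$ for infinitely many $n$. By \eqref{growth}, this is the case if $\limsup\|s_n\|/E^n(\tau)>0$. If $(\tau,\s)$ is a tip, then so is $(E(\tau),\sigma\s)$. Let
\[
\cE_0=\{x: f^n(x)=\Phi(\omega)\text{ for some $n\geq0$ and some tip }\omega\}.
\]
This set is completely invariant.

\begin{lemma}\label{E0}
$\cE_0\subset\tE\subset\cE\subset\overline I=\overline{\cE_0}$.
\end{lemma}

\begin{proof}
Let $x\in\cE_0$, and suppose that $x$ is an interior point of an escaping arc $A$. For large $n$ we have $f^n(x)=\Phi(\tau,\s)$ for a tip $(\tau,\s)$, and $f^n(A)$ is an arc in $I_{\s}$. This arc is monotone, so it contains a point $x'\prec\Phi(\tau,\s)$.

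By \eqref{Phi}, there are $j$ and $\tau'\in(R-1,\tau)$ with $p_d(f^j(x'))\le E^j(\tau')$. Then \eqref{mod} gives $|f^i(x')|\le E^i(\tau')$ for all $i>j$, and so $\|s_i\|\le E^i(\tau')+1$. By \eqref{growth}, this is impossible for a tip. Together with Lemma \ref{hair}, this shows that $x\in\tE$.

Only the density of $\cE_0$ in $I$ remains to be proved. As $f$ is open, it suffices to approximate a point $x\in I_{\s}$ whose orbit lies in $H_{\ge R}$. Given $n$, put $\tau=|f^{n+1}(x)|$ and choose a tip $(\tau,\s')$ with $s'_0=0$. By \eqref{mod} and \eqref{Phi}, the point $z=\Lambda_{s_n}(\Phi(\tau,\s'))$ has height within $\log3$ of that of $f^n(x)$. The two points lie in the same beam, so $|z-f^n(x)|\le4d$. By contraction, $\Lambda_{s_0\dots s_{n-1}}(z)\in\cE_0$ lies within $2^{-n}4d$ of $x$.
\end{proof}

\subsection{Clopen sets follow the hairs}
A \emph{cylinder} is the set of all sequences that begin with a given, possibly empty, word. The following lemma is a form of the classical argument, going back to Lelek \cite{Le}, which shows that the endpoints of his fan together with its top form a connected set.

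\begin{lemma}\label{key}
Let $\Gamma\ne\{0\}$ be a subgroup of $\Sigma$, let $C$ be a cylinder of $\Gamma^\N$, and let $R\le\tau'<\tau''$. Put $N=M\cap([\tau',\tau'']\times C)$. Suppose that $O\ne\emptyset$ is relatively open in $N$ and that every tip in $\overline O$ belongs to $O$. Then $O$ contains a point of the form $(\tau'',\s)$.
\end{lemma}

\begin{proof}
We construct cylinders $C=C_0\supset C_1\supset\cdots$, each of which meets the projection of $O$. Given $C_{j-1}$, put
\[
\beta_j=\sup\{\tau:(\tau,\s)\in O\text{ for some }\s\in C_{j-1}\}.
\]
Choose $(\alpha_j,\s^j)\in O$ with $\s^j\in C_{j-1}$ and $\alpha_j>\beta_j-1/j$. Take $n_j$ larger than the length of the word defining $C_{j-1}$. Replace the entry of $\s^j$ in position $n_j$ by an element of $\Gamma$ whose maximum norm lies between $\frac12c_0E^{n_j}(\alpha_j)$ and $c_0E^{n_j}(\alpha_j)$. If $n_j$ is large, such an element exists and the modified point is still in $O$. Let $C_j$ be the cylinder given by the first $n_j+1$ entries of the modified $\s^j$.

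We have $\beta_j-1/j<\alpha_j\le\beta_{j+1}\le\beta_j$. So $(\alpha_j,\s^j)$ converges to a point $(\beta,\s)\in\overline O$, where $\beta=\lim\beta_j$ and $\s\in C_j$ for all $j$. By \eqref{growth}, the entries in the positions $n_j$ make this point a tip, so it belongs to $O$. If $\beta<\tau''$, then $(\beta+\varepsilon,\s)\in O$ for some $\varepsilon>0$. This gives $\beta_j\ge\beta+\varepsilon$ for all $j$, which is false. Hence $\beta=\tau''$.
\end{proof}

\begin{lemma}\label{climb}
Let $U\subset\R^d$ be open, with $U\cap\cE_0\ne\emptyset$ and $\overline U\cap\cE_0\subset U$. Then for every sufficiently large $\tau$, the set $U$ contains a point of the form $\Phi(\tau,\s)$.
\end{lemma}

\begin{proof}
For some $n$, the open set $f^n(U)$ contains a point $\Phi(\tau_0,\s)$. We may alter $\s$ in far positions, and different itineraries give disjoint curves. So we can assume that the curve $\Phi([\tau_0,\infty)\times\{\s\})$ avoids $0,f(0),\dots,f^{n-1}(0)$.

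Let $S$ be the set of $\tau\ge\tau_0$ such that every cylinder containing $\s$ contains an $\s'$ with $(\tau,\s')\in M$ and $\Phi(\tau,\s')\in f^n(U)$. Then $\tau_0\in S$. We claim that $S=[\tau_0,\infty)$.

Fix $\alpha\ge\tau_0$ and take the ball $D$ of Lemma \ref{lift}(a) centred at $\Phi(\alpha,\s)$. Choose an interval $J$ that is a neighbourhood of $\alpha$ in $[\tau_0,\infty)$, and a cylinder $C_*\ni\s$, such that $\Phi(M\cap(J\times C_*))\subset D$. By compactness of bounded intervals, the claim follows if we show that $\tau'\in S$ implies $\tau''\in S$ whenever $\tau'<\tau''$ lie in $J$.

So let $C\subset C_*$ be a cylinder containing $\s$. There are $\s'\in C$ and $z\in U$ with $f^n(z)=\Phi(\tau',\s')$. Let $W$ be the component of $f^{-n}(D)$ containing $z$, and put
\[
O=\{\omega\in M\cap([\tau',\tau'']\times C):\ \Phi(\omega)\in f^n(U\cap W)\}.
\]
This set is non-empty and relatively open. Let $\omega\in\overline O$ be a tip. As $W$ is bounded, $\Phi(\omega)=f^n(z')$ for some $z'\in\overline{U\cap W}$. Then $z'\in W$, because $f^n(z')\in D$. Also $z'\in U$, because $z'\in\overline U\cap\cE_0$. So $\omega\in O$. Lemma \ref{key} now shows that $\tau''\in S$, and the claim follows.

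Put $\tau_1=\max\{\tau_0,E^n(R)\}$. By the claim and \eqref{words}, there are $w\in\Sigma^n$ and $\s'$ with $\Lambda_w(\Phi(\tau_1,\s'))\in U$. For large $\tau$, apply Lemma \ref{key} to the set of those $\omega\in M\cap([\tau_1,E^n(\tau)]\times\Sigma^\N)$ for which $\Lambda_w(\Phi(\omega))\in U$. We obtain $\s''$ with $\Lambda_w(\Phi(E^n(\tau),\s''))\in U$. If $\tau$ is large, then $(\tau,w\s'')\in M$, and by \eqref{func} this point is $\Phi(\tau,w\s'')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infty}]
If $\cE_0\cup\{\infty\}$ were disconnected, there would be a bounded open set $U$ satisfying the hypotheses of Lemma \ref{climb}. By \eqref{Phi}, the conclusion of that lemma makes $U$ unbounded. So $\cE_0\cup\{\infty\}$ is connected. By Lemma \ref{E0} it is dense in both sets of the theorem, which are therefore connected.
\end{proof}

\section{Proving Theorem \ref{main}}\label{sec:main}

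We first check that $I\subset H_{>1}$. By \eqref{mod}, $f$ maps $H_{\le1}$ into $\overline B(0,e\lambda)$. If $\lambda\le1/e$, this ball lies in $H_{\le1}$, so no point of $H_{\le1}$ escapes.

Suppose next that $h(0)\ne e_d$. As $\lambda\downarrow1/e$, the cap $\overline B(0,e\lambda)\cap H_{\ge1}$ shrinks to $e_d$. Its image shrinks to $h(0)$, which has height less than $1$. So for $\lambda$ close to $1/e$, the set $H_{\le1}\cup\overline B(0,e\lambda)$ is mapped into a bounded subset of itself, and again $I\subset H_{>1}$.

Since $\overline I$ is forward invariant, it follows that $\overline I\subset X$. Thus the itinerary is a continuous map $\overline I\to\Sigma^\N$, and it is constant on connected sets. In particular, an arc in $I$ lies in a single $I_{\s}$. It is an escaping arc: $f$ is injective on beams, and Lemma \ref{order}(a), applied with the least point of the arc, gives uniform escape.

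By Theorem \ref{infty}, it suffices to show that $\cE$ is totally separated. Since $\Sigma^\N$ is totally separated, this follows if no two endpoints have the same itinerary. Let $x$ be an endpoint with itinerary $\s$.

Suppose that $x\in I$. Then $x$ is the least element of $I_{\s}$. Indeed, let $x'\in I_{\s}$ with $x'\prec x$. The curve of Lemma \ref{hair} starting at $x'$ is an order interval of $I_{\s}$. It lies in $T_{s_0}\cap H_{>1}$ and tends to $\infty$, so by Lemma \ref{order}(a) it contains points $x''\succ x$. Hence $x$ is an interior point of an escaping arc, a contradiction.

Suppose that $x\notin I$, and let $\gamma$ be a curve as in the definition of an endpoint. Then $\gamma((0,1])\subset I_{\s}$. For every $z\in I_{\s}$ we have $x\prec z$ by Lemma \ref{order}(b), and hence $\gamma(u)\prec z$ for all small $u>0$. So $I_{\s}$ has no least element, and no escaping endpoint has itinerary $\s$. Moreover, for each $u>0$ the order interval $\gamma((0,u])$ contains every $z\in I_{\s}$ with $z\prec\gamma(u)$.

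Now let $x'=\gamma'(0)$ be a second non-escaping endpoint with itinerary $\s$. Then $\gamma'(u')\prec\gamma(u)$ for all small $u'>0$, so $x'\in\gamma([0,u])$. As $u>0$ is arbitrary, $x'=x$. This completes the proof.\qed

\section{Proving Theorem \ref{conn}}\label{sec:conn}

In this section and the next, $d\geq3$, $h(0)=e_d$ and $\lambda>1/e$. Thus $f(0,t)=(0,E(t))$, and $E^n(t)$ increases to $\infty$ for every $t\in\R$. Fix $k\ge1$ such that $\tau_0:=E^k(-1)\ge R$ and $E^k(0)\ge\tau_0+2$.

Let $C^m\subset\Sigma^\N$ be the cylinder of sequences that begin with $m$ zeros. By \eqref{Phi} and contraction,
\[
|\Phi(\tau,\s)-(0,\tau)|\le2^{1-m}4d\qquad\text{for }(\tau,\s)\in M\text{ with }\s\in C^m .
\]
The branch $\Lambda_0$ is Lipschitz on $H_{\ge E(-1)/2}$. So we can fix $m$ so large that $\Theta=\Lambda_0^k\circ\Phi$ is defined and continuous on $M'=M\cap([\tau_0,\infty)\times C^m)$ and satisfies
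\begin{equation}\label{Theta}
|\Theta(\tau,\s)-(0,E^{-k}(\tau))|\le\tfrac12 .
\end{equation}
For $a\in4\Z^{d-1}$ we have $(a,0)+\Theta=\Lambda_a\circ\Lambda_0^{k-1}\circ\Phi$.

The next lemma provides endpoints among the branch values. It is proved in Section \ref{sec:rays}.

\begin{lemma}\label{rays}
Let $h$ be aligned or twisted, and let $v$ be a vertex of $Q$. Then every sufficiently long segment of the line $\R h(v)$ contains a point $(a,0)+\Theta(\omega)$, where $a\in4\Z^{d-1}$ and $\omega\in M'$ is a tip.
\end{lemma}

By Lemma \ref{E0}, it suffices to prove that $\cE_0$ is connected. Suppose instead that $\cE_0\subset U\cup V$, where $U$ and $V$ are disjoint open sets that both meet $\cE_0$. Then $\overline U\cap\cE_0\subset U$ and $\overline V\cap\cE_0\subset V$.

Fix a large $\tau$, put $r_n=E^n(\tau)$, and let
\[
\cB_n=\{s\in\Sigma:\|s\|\le c_0r_n\},\qquad \cA_n=\{s\in\cB_n:\|s\|\ge c_0r_n/2\}.
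\]
From now on a \emph{word} is an element $w$ of $\cB_0\times\dots\times\cB_{n-1}$ for some $n\geq0$. Let $c(w)\subset\{U,V\}$ consist of those of the two sets that contain a point $\Phi(\tau,\s)$ with $\s\in\prod_j\cB_j$ beginning with $w$.

We record three properties. First, $c(w)\neq\emptyset$, because $(\tau,\s)$ is a tip if $s_j\in\cA_j$ infinitely often. Second, $c(w')\subset c(w)$ if $w'$ extends $w$. Third, call $w$ \emph{mixed} if $c(w)=\{U,V\}$; by Lemma \ref{climb}, the empty word is mixed.

Call $s,s'\in\Sigma$ \emph{neighbours} if their tiles have a common vertex.

\begin{lemma}\label{shell}
Each of the sets $\cA_n$ and $\cB_n$ is connected under the neighbour relation.
\end{lemma}

\begin{proof}
Let $j$ be an odd positive integer. As $d\ge3$, the surface $\{\|y\|=j\}$ is connected. It is a union of faces of tiles, and every face belongs to an even tile. So it is covered by the even tiles that meet it, which are those with $\|s\|=j\pm1$. These finitely many closed tiles therefore form a connected family. The families for $j$ and $j+2$ overlap, and each of $\cA_n$ and $\cB_n$ is a union of consecutive families.
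\end{proof}

\begin{lemma}\label{glue}
If $\tau$ is sufficiently large, then the following holds for all $n$. For every word $w$ of length $n$ and all neighbours $s,s'\in\cB_n$, there is $a\in\cA_{n+1}$ with $c(wsa)\cap c(ws'a)\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $y_0$ be a common vertex of the two tiles. Then $h(y_0)=h(v)$ for a vertex $v$ of $Q$, and $h^{-1}(h(v))=y_0+4\Z^{d-1}$. Let
\[
\Omega=\big(y_0+(-2,2)^{d-1}\big)\times\R
\]
be the interior of the union of the beams around $y_0$. Each point of the open ray $(0,\infty)h(v)$ has exactly one preimage in $\Omega$. The set $f(\partial\Omega)$ is a cone in $\{t=0\}$ that makes a positive angle with this ray. By periodicity, the angle is bounded below independently of $y_0$.

By Lemma \ref{rays}, the ray contains a point $(a,0)+\Theta(\omega_0)$, where $a\in\cA_{n+1}\cap4\Z^{d-1}$ and $\omega_0=(\tau',\s')\in M'$ is a tip. By \eqref{Theta}, $|E^{-k}(\tau')|\le\frac12$. Put
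\[
\tau''=r_{n+1+k},\qquad N=M\cap([\tau',\tau'']\times C^m),\qquad z(\omega)=(a,0)+\Theta(\omega)\quad(\omega\in N).
\]
By \eqref{Theta}, each $z(\omega)$ either lies in $H_{>0}$ or is within distance $2$ of $z(\omega_0)$. Also $|z(\omega)|\ge c_0r_{n+1}/3$. If $\tau$ is large, it follows that $z(\omega)\notin f(\partial\Omega)$. Moreover, all preimages of $z(\omega)$ have height at least $r_n+\log(c_0/3)\ge r_n/3$, so they lie in the half-space on which $\Lambda_w$ is continuous by \eqref{words}.

The unique preimage of $z(\omega_0)$ in $\Omega$ is mapped by $\Lambda_w$ to a point of $\cE_0$. We may assume that this point lies in $U$. Then $\omega_0$ belongs to
\[
O=\{\omega\in N:\ \Lambda_w(x)\in U\text{ for all }x\in\Omega\cap f^{-1}(z(\omega))\}.
\]
We check the hypotheses of Lemma \ref{key}.

Let $\omega_j\to\omega$ with $\omega_j\in N\setminus O$. Choose $x_j\in\Omega\cap f^{-1}(z(\omega_j))$ with $\Lambda_w(x_j)\notin U$. The $x_j$ are bounded. A limit point $x$ satisfies $f(x)=z(\omega)\notin f(\partial\Omega)$, so $x\in\Omega$. Also $\Lambda_w(x)\notin U$. Hence $\omega\notin O$, and $O$ is relatively open.

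Next let $\omega_j\in O$ converge to a tip $\omega$, and let $x\in\Omega\cap f^{-1}(z(\omega))$. As $f$ is open, $x$ is a limit of points of $\Omega\cap f^{-1}(z(\omega_j))$. So $\Lambda_w(x)\in\overline U\cap\cE_0\subset U$. Hence $\omega\in O$.

Lemma \ref{key} gives a point $\omega=(\tau'',\s)\in O$. Now $z(\omega)\in H_{>0}$, so both $\Lambda_s(z(\omega))$ and $\Lambda_{s'}(z(\omega))$ lie in $\Omega$. By \eqref{func}, their images under $\Lambda_w$ are
\[
\Phi(\tau,\,w\,s\,a\,0^{k-1}\,\s)\quad\text{and}\quad\Phi(\tau,\,w\,s'\,a\,0^{k-1}\,\s),
\]
where $0^{k-1}$ is a block of $k-1$ zeros. Both lie in $U$, so $U\in c(wsa)\cap c(ws'a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
Call a word of length $n+1$ \emph{wide} if its last letter lies in $\cA_n$. We claim that every mixed word $w_0$ has a proper extension that is both mixed and wide. Suppose not, and let $w$ be $w_0$ or any extension of it, of length $n$.

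For $a\in\cA_n$ the set $c(wa)$ has exactly one element. If $a,a'\in\cA_n$ are neighbours, then $c(wa)$ and $c(wa')$ intersect, by Lemma \ref{glue}. So by Lemma \ref{shell}, $c(wa)$ does not depend on $a\in\cA_n$. Denote it by $\chi(w)$.

If $s,s'\in\cB_n$ are neighbours, then Lemma \ref{glue} says that $\chi(ws)=\chi(ws')$. So by Lemma \ref{shell}, $\chi(ws)$ does not depend on $s\in\cB_n$. For $s\in\cA_n$ we have $\chi(ws)\subset c(ws)=\chi(w)$. Hence $\chi(ws)=\chi(w)$ for all $s\in\cB_n$.

By induction, $\chi$ is constant on the extensions of $w_0$, say equal to $\{U\}$. But $w_0$ is mixed, so $\Phi(\tau,\s)\in V$ for some $\s$ beginning with $w_0$. By continuity, $c(w)=\{V\}$ for a long initial word $w$ of $\s$. Then $\chi(w)=\{V\}$, a contradiction. This proves the claim.

Starting from the empty word and applying the claim repeatedly, we obtain $\s\in\prod_n\cB_n$ such that all its initial words are mixed and $s_n\in\cA_n$ infinitely often. Then $(\tau,\s)$ is a tip, so $\Phi(\tau,\s)$ lies in $U$ or in $V$. By continuity, long initial words of $\s$ are not mixed. This contradiction shows that $\cE_0$ is connected.
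\end{proof}

\section{Endpoints among the branch values}\label{sec:rays}

It remains to prove Lemma \ref{rays}.

\subsection{Aligned maps}\label{sec:aligned}
Let $\Pi=\Pi_v$ and $\Gamma=\{a\in4\Z^{d-1}:(a,0)\in\Pi\}$, so that $\Gamma\ne\{0\}$. The map $h$ sends a short segment through $0$ injectively into the unit circle of $\Pi$, and the image covers a neighbourhood of $e_d$ in that circle. So there is $c_1>0$, depending only on $h$, such that $\Lambda_0$ maps $\Pi\cap\{|y|\le c_1t,\ t>0\}$ into $\Pi$. By periodicity, the same holds for each $\Lambda_a$ with $a\in\Gamma$. We require that $c_0\le c_1/(3d)$.

Let $(\tau,\s)\in M$ with $\s\in\Gamma^\N$, and put $q_n=(s_n,E^n(\tau))\in\Pi$. Since $c_0R\ge4d$, the balls $\overline B(q_n,4d)$ lie in the cone $\{|y|\le c_1t\}$. By Lemma \ref{shadow}, the points $\Lambda_{s_0\dots s_{n-1}}(q_n)$ all lie in $\Pi$, and so does their limit $\Phi(\tau,\s)$.

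Take $m'\ge m$ large and put
\[
N=M\cap\big([\tau_0,E^k(1)]\times(C^{m'}\cap\Gamma^\N)\big).
\]
For $\omega\in N$ and $0\le j<k$, the points $\Lambda_0^j(\Phi(\omega))$ are so close to the positive vertical axis that they also lie in the cone. Hence $\Theta(N)\subset\Pi$.

By \eqref{Theta}, the relatively open set $O=\{\omega\in N:p_d(\Theta(\omega))<0\}$ contains the points of $N$ with $\tau=\tau_0$, and none with $\tau=E^k(1)$. By Lemma \ref{key}, there is a tip $\omega\in\overline O\setminus O$. Then
\[
\Theta(\omega)\in\Pi\cap\{t=0\}=\R h(v).
\]
The points $(a,0)+\Theta(\omega)$, $a\in\Gamma$, lie on this line with bounded gaps, as required.

\subsection{Twisted maps}
Here there is no invariant plane to work in. Instead we follow the iterates of the line and steer them through the beams. Put $g=p\circ h$, so that $g(0)=0$. For $x\in\R^d$ let $D(x)=\dist(p(x),4\Z^{d-1})$.

\medskip\noindent\textbf{Step 1: choice of constants.}
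There is $\delta>0$ with the following property. For all unit vectors $\nu,\theta\in\R^{d-1}$ and $(\rho,\mu)\in\R^2$, the function
\begin{equation}\label{nonvanish}
\nu\cdot(\rho\,\partial_\theta g+\mu g)
\end{equation}
does not vanish identically on any segment of direction $\theta$ in $B(0,\delta)$.

Indeed, otherwise there would be such segments arbitrarily close to $0$. Differentiating along them and passing to a limit, we would find $\nu,\theta,\rho,\mu$ such that the numbers $b_j=\nu\cdot\partial_\theta^jg(0)$ satisfy $\rho b_{j+1}+\mu b_j=0$ for all $j\ge0$. Since $b_0=0$, all $b_j$ would vanish, and $h$ would not be twisted.

We also take $\delta\le c_0/(10L)$, and so small that $h$ is smooth near $\overline B(0,\delta)$. Where $D(x)\le\delta$ we have $p_d(f(x))\ge|f(x)|/2$. There, $Df(x)$ stretches every vector by a factor comparable to $|f(x)|$, and $\|D^2f(x)\|=O(|f(x)|)$. So there is $C_1$ such that an arc with curvature $\kappa$ at such a point $x$ has an image with curvature at most
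\begin{equation}\label{curv}
C_1(1+\kappa)/|f(x)|
\end{equation}
at $f(x)$.

Choose a real $4\Z^{d-1}$-periodic trigonometric polynomial $P$ with positive mean that is negative outside the $\delta/4$-neighbourhood of $4\Z^{d-1}$. Let $\mathcal N$ be the finite set of its non-zero frequencies, normalized to be unit vectors.

For $|y|\le\delta$ and a unit vector $\xi=(\rho\theta,\mu)$, where $|\theta|=1$, let
\[
F(y,\xi)=\frac{p(Df(y,t)\xi)}{|Df(y,t)\xi|}.
\]
This does not depend on $t$, and it is a positive multiple of $\rho\,\partial_\theta g(y)+\mu g(y)$. By the property of \eqref{nonvanish}, the quantity
\[
\max_{0\le u\le\delta/4}\ \min\Big\{|y+u\theta|,\ \min_{\nu\in\mathcal N}\big|\nu\cdot F(y+u\theta,(\rho\theta,\mu))\big|\Big\}
\]
is positive whenever $|y|\le\delta/2$, $|\theta|=1$ and $\rho^2+\mu^2=1$. It is continuous on this compact set of parameters, so it is everywhere greater than $2\eta$ for some $\eta\in(0,1)$.

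Call a unit vector $\xi\in\R^d$ \emph{good} if $|\nu\cdot p(\xi)|\ge\eta$ for all $\nu\in\mathcal N$. Then $|p(\xi)|\ge\eta$. The average of $P\circ p$ over a segment of length $\ell$ with good direction differs from the mean of $P$ by $O(1/\ell)$. So we can fix $\ell$ such that every such segment contains a point with $D\le\delta/4$.

\medskip\noindent\textbf{Step 2: the image of a chord contains a chord.}
Let $\varepsilon>0$ be small, and then let $R'\geq R$ be large. A \emph{chord} is a $C^2$ arc in $H_{>R'}$ of length $2/\eta$ and curvature at most $\varepsilon$, whose initial point $x_0$ and initial unit tangent $\xi$ satisfy $D(x_0)\le\delta/2$ and $|p(\xi)|\ge\eta/2$. We claim that every chord has a subarc in $\{\eta\le D\le\delta\}$ that $f$ maps onto a chord.

If $\varepsilon$ is small, a chord is $C^1$-close to its initial tangent segment. The first half of this segment covers a horizontal distance greater than $\delta/4$. By the choice of $\eta$, the first half of the chord therefore contains a point $x$ with $\frac32\eta\le D(x)\le\frac45\delta$ such that the image of the chord has a good unit tangent at $f(x)$.

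If $R'$ is large, a very short subarc starting at $x$ is mapped onto an arc $A$ of length $\ell+2/\eta$. This subarc lies in $\{\eta\le D\le\delta\}$. The arc $A$ lies in $H_{>R'}$, and it has curvature at most $\varepsilon$ by \eqref{curv}. If $\varepsilon$ is small, $A$ stays within $\delta/4$ of its initial tangent segment, and all its unit tangents $\xi$ satisfy $|p(\xi)|\ge\eta/2$. By the choice of $\ell$, the arc $A$ contains a chord. This proves the claim.

Intersecting nested subarcs, we conclude that every chord contains a point whose whole orbit lies in $\{\eta\le D\le\delta\}\cap H_{>R'}$.

\medskip\noindent\textbf{Step 3: the line produces chords.}
Let $n>k+m$ be large, and put $B=B(f^n(0),4/\eta)$. By \eqref{lip}, $\Lambda_0$ is $2L/E^j(0)$-Lipschitz on $B(f^j(0),E^j(0)/2)$ for $j\geq1$, and $E^j(0)\to\infty$. So for large $n$,
\[
\Lambda_0^{n-j}(B)\subset B(f^j(0),\delta/2)\qquad(0\le j<n).
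\]
In particular, $f^n$ maps the neighbourhood $W=\Lambda_0^n(B)$ of $0$ diffeomorphically onto $B$.

By \eqref{curv}, the $j$-th image of a straight segment in $W$ has curvature at most $\kappa_j$, where $\kappa_0=0$ and $\kappa_{j+1}=2C_1(1+\kappa_j)/E^{j+1}(0)$. Since $\kappa_j\to0$, we may fix $n$ with $\kappa_n\le\varepsilon$ and $B\subset H_{>R'}$.

At points of the vertical axis, $Df$ maps horizontal vectors to horizontal vectors. Hence there is a neighbourhood $W'\subset W$ of $0$ with the following property: for $z_0\in W'$, some segment in $W$ that starts at $z_0$ and has direction $h(v)$ is mapped by $f^n$ onto a chord.

Linear flows on a torus are uniformly recurrent. So the line $\R h(v)$ visits the set $W'+(4\Z^{d-1}\times\{0\})$ with bounded gaps. By Step 2, every sufficiently long segment of the line contains a point $(a,0)+z$, where $a\in4\Z^{d-1}$, $z\in W$, and the orbit of $f^n(z)$ lies in $\{\eta\le D\le\delta\}\cap H_{>R'}$.

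\medskip\noindent\textbf{Step 4: the point $z$ comes from a tip.}
Write $f^{k+j}(z)=(y_j,t_j)$ for $j\ge0$, and let $s_j\in4\Z^{d-1}$ satisfy $|y_j-s_j|\le\delta$. Then $s_j=0$ for $j<m$, and $t_0\ge E^k(0)-1\ge\tau_0+1$.

We have $E(t_j)/2\le t_{j+1}\le E(t_j)$, and hence $t_{j+1}-1\ge E(t_j-1)$. So the intervals $E^{-j}([t_j-1,t_j])$ are nested. They contain a common point $\tau\ge\tau_0$, and $|t_j-E^j(\tau)|\le1$ for all $j$.

Since $|g(y)|\le L|y|$ on $Q$, we have $|y_j|\le2L\delta t_j$. Thus $\|s_j\|\le5L\delta E^j(\tau)\le c_0E^j(\tau)$, and $\omega=(\tau,\s)$ lies in $M'$. By the uniqueness in Lemma \ref{shadow}, $f^k(z)=\Phi(\omega)$. As $z\in W$, this gives $z=\Theta(\omega)$.

Finally, on $Q$ we have $|g(y)|\ge|h(y)-e_d|/\sqrt2\ge|y|/(2L)$. Hence $|y_j|\ge\eta t_j/(2L)$ for large $j$, and $\omega$ is a tip. This completes the proof of Lemma \ref{rays}, and with it the proof of Theorem \ref{conn}.\qed

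\begin{thebibliography}{99}
\bibitem{AO} J. M. Aarts and L. G. Oversteegen, \emph{The geometry of Julia sets}, Trans. Amer. Math. Soc. 338 (1993), 897--918.
\bibitem{AR} N. Alhabib and L. Rempe-Gillen, \emph{Escaping endpoints explode}, Comput. Methods Funct. Theory 17 (2017), 65--100.
\bibitem{Be} W. Bergweiler, \emph{Karpi\'nska's paradox in dimension 3}, Duke Math. J. 154 (2010), 599--630.
\bibitem{BN} W. Bergweiler and D. A. Nicks, \emph{Foundations for an iteration theory of entire quasiregular maps}, Israel J. Math. 201 (2014), 147--184.
\bibitem{DK} R. L. Devaney and M. Krych, \emph{Dynamics of $\exp(z)$}, Ergodic Theory Dynam. Systems 4 (1984), 35--52.
\bibitem{Le} A. Lelek, \emph{On plane dendroids and their end points in the classical sense}, Fund. Math. 49 (1961), 301--319.
\bibitem{Ma} J. C. Mayer, \emph{An explosion point for the set of endpoints of the Julia set of $\lambda\exp(z)$}, Ergodic Theory Dynam. Systems 10 (1990), 177--183.
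\bibitem{Ri} S. Rickman, \emph{Quasiregular mappings}, Springer, 1993.
\bibitem{RRRS} G. Rottenfusser, J. R\"uckert, L. Rempe and D. Schleicher, \emph{Dynamic rays of bounded-type entire functions}, Ann. of Math. 173 (2011), 77--125.
\bibitem{SZ} D. Schleicher and J. Zimmer, \emph{Escaping points of exponential maps}, J. London Math. Soc. 67 (2003), 380--400.
\bibitem{T1} A. Tsantaris, \emph{Explosion points and topology of Julia sets of Zorich maps}, arXiv:2107.13322.
\bibitem{T2} A. Tsantaris, \emph{Julia sets of Zorich maps}, arXiv:2012.11053.
\end{thebibliography}

\end{document}
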